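\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
  \hbox to 0pt{\hss$#1\mid$\hss}
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\Cb}{Cb}
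\DeclareMathOperator{\mcl}{mcl}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eq}{\mathrm{eq}}

\title{Ampleness in lovely pairs: the non trivial case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that a simple theory (more generally, a thick simple compact abstract theory) is $n$-ample if and only if the theory of its lovely pairs is.
  In particular, belles paires preserve CM-triviality.
  This settles a question left open by Casanovas, Martin-Pizarro and Palac\'in, who treated stable theories with trivial forking.
  For a stable theory without the finite cover property, we also show that belles paires preserve equationality, and we give sorts in which they weakly eliminate imaginaries.
\end{abstract}

\maketitle

\section*{Introduction}

Poizat's belles paires \cite{Poi83}, and the lovely pairs which generalise them to simple theories \cite{BPV03}, are obtained by naming a sufficiently generic elementary substructure $P$ of a model of a theory $T$.
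It is natural to ask whether doing so can make the geometry of forking more complicated.

The usual scale for this complexity is the ample hierarchy of Pillay \cite{Pil00} and Evans \cite{Eva03} (Definition~\ref{dfn:ample} below).
The theories which are not $1$-ample are the one-based ones, those which are not $2$-ample are the CM-trivial ones, and an infinite stable field is $n$-ample for all $n$.
Two preservation results are known:

\begin{fct}
  \label{fct:known}
  \begin{enumerate}
  \item The lovely pairs of a one-based simple theory are one-based \cite{BPV03,BY04}.
  \item Let $T$ be stable, without the finite cover property and with trivial forking.
    Then $T$ is $n$-ample if and only if the theory of its belles paires is \cite{CMP19}.
  \end{enumerate}
\end{fct}

There is a related theorem of Carmona \cite{Car15} in SU-rank one, where the predicate names an independent set rather than a submodel.
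For pairs, the case of non trivial forking is left open in \cite{CMP19}, already for $n=2$.

One obstacle is the presence of imaginaries.
Ampleness is defined in terms of independence and of intersections of algebraically closed sets, and these intersections must be computed among the imaginaries of the pair.
By Pillay and Vassiliev \cite{PV04}, the belles paires of a stable theory have new imaginaries as soon as an infinite group is interpretable.
They have been classified for algebraically closed fields \cite{Pil07}, and recently for pseudofinite fields \cite{Zhu26}, but these theories are of no help at the finite levels of the hierarchy.

We answer the question in general.
For every simple theory $T$ and every $n \geq 1$, the theory $T^\fP$ of lovely pairs of $T$ is $n$-ample if and only if $T$ is (Theorem~\ref{thm:ample}).
We assume nothing about triviality, rank, groups or elimination of hyperimaginaries.
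Nor do we need the lovely pairs to be axiomatisable: when they are not, $T^\fP$ is the compact abstract theory constructed by Ben-Yaacov in \cite{BY04}.

Our main tool is also taken from that paper.
The type of a tuple in the pair is encoded there by its \emph{Morley class}, that is, by the types in $T$ of its Morley sequences over $P$.
Every indiscernible sequence arises in this way, and independence in the pair becomes independence of the sequences.
Together with an extraction of indiscernibles, this is how one-basedness is transferred in \cite{BY04}.
What we add is that the encoding also respects intersections of boundedly closed sets, new hyperimaginaries included (Theorem~\ref{thm:inter}).
It follows that a configuration in the pair is ample precisely when its Morley sequences are ample in $T$.
No classification of the new hyperimaginaries is needed.

In the last section we give two further applications, for $T$ stable without the finite cover property.
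First, $T$ is equational if and only if the theory of its belles paires is (Theorem~\ref{thm:eq}).
For algebraically closed fields, the equationality of pairs is a theorem of G\"unayd{\i}n \cite{Gun17} in characteristic zero and of Martin-Pizarro and Ziegler \cite{MZ20} in all characteristics, proved by field-theoretic means.
Second, all the imaginaries of the pair are accounted for by equivalence relations of $T$ applied to Morley sequences (Theorem~\ref{thm:wei}).

\bigskip

We finish with some background.
Compact abstract theories, or \emph{cats}, are introduced in \cite{BY03a}.
A complete cat has a strongly homogeneous universal domain in which compactness holds for a distinguished class of positive formulas.
Complete types define type-definable sets, and type-definable sets are closed under projection.
A cat is \emph{thick} if the indiscernibility of a sequence is a type-definable property.
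First order theories are thick cats, and a reader interested only in belles paires may assume throughout that all theories are first order and stable.

Tuples may be infinite, but are small with respect to the universal domain.
A \emph{hyperimaginary} is the class $u/E$ of a real tuple $u$ modulo an equivalence relation $E$ which is type-definable without parameters.
A small set of hyperimaginaries is treated as a single one.
We write $\bdd(a)$ for the class of hyperimaginaries with boundedly many conjugates over $a$.
Stable first order theories eliminate hyperimaginaries, so in them $\bdd$ may be read as $\acl^\eq$.

Simplicity theory for thick cats is developed in \cite{BY03b,BY03c}; for the first order case see \cite{Wag00}.
We use without comment that independence of hyperimaginaries satisfies invariance, symmetry, monotonicity, transitivity, finite character and extension, that it is unaffected by taking bounded closures, and that $d \ind_a d$ if and only if $d \in \bdd(a)$.
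The remaining standard facts which we need are these:

\begin{fct}
  \label{fct:simple}
  The following hold in every thick simple cat.
  \begin{enumerate}
  \item \label{it:cb}
    The Lascar strong type of $a$ over $b$ has a canonical base $\Cb(a/b) \in \bdd(b)$.
    For $c \in \bdd(b)$ we have $a \ind_c b$ if and only if $\Cb(a/b) \in \bdd(c)$.
    The canonical base is bounded over any infinite Morley sequence in that Lascar strong type.
  \item \label{it:morley}
    An infinite indiscernible sequence is a Morley sequence over a suitable set.
  \item \label{it:kim}
    Let $(a_i : i<\omega)$ be a Morley sequence over $c$, with $a_0 = a$.
    Then $a \ind_c b$ if and only if some conjugate of this sequence over $ac$ is indiscernible over $bc$.
  \item \label{it:extract}
    Fix a length of tuples, and let $\lambda$ be a sufficiently large cardinal.
    For every sequence $(g_i : i<\lambda)$ of tuples of that length there is an indiscernible sequence $(h_i : i<\omega)$ such that, for each $k$, we have $h_0 \ldots h_{k-1} \equiv g_{i_0} \ldots g_{i_{k-1}}$ for some $i_0 < \cdots < i_{k-1} < \lambda$.
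  \end{enumerate}
\end{fct}

\section{Morley classes}

\begin{conv}
  Throughout, $T$ is a complete thick simple cat with universal domain $U$, and $U^\fP$ is a universal domain for $T^\fP$.
  Notions computed in $T^\fP$ carry the superscript $\fP$.
  Tuples are real unless we say otherwise.
\end{conv}

\begin{ntn}
  Given a sequence $(a_i)$ and a set of indices $I$, we write $a_I$ for $(a_i : i \in I)$, and $\bar a$ for $(a_i : i<\omega)$.
\end{ntn}

\begin{dfn}
  Let $a$ be a tuple in $U^\fP$.
  Its \emph{Morley class} $\mcl(a)$ is the set of types, in $T$ and without parameters, of Morley sequences of length $\omega$ in $\tp(a/P)$.
  A sequence $\bar a$ in $U$ whose type belongs to $\mcl(a)$ will be called a \emph{lift} of $a$.
\end{dfn}

The properties of $T^\fP$ used in the proof of the main theorem are gathered in the following statement.

\begin{fct}[{\cite[Sections 1--4]{BY04}}]
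  \label{fct:mcl}
  The cat $T^\fP$ is complete, thick and simple, and its sufficiently saturated models are the sufficiently lovely pairs of $T$.
  Moreover:
  \begin{enumerate}
  \item \label{it:onto}
    Every tuple in $U^\fP$ has a lift.
    Every indiscernible sequence of length $\omega$ in $U$ is a lift of some tuple in $U^\fP$.
  \item \label{it:type}
    We have $a \equiv^\fP b$ if and only if $\mcl(a) = \mcl(b)$, if and only if $\mcl(a) \cap \mcl(b) \neq \varnothing$.
  \item \label{it:sub}
    Lifts are compatible with omitting, permuting and repeating coordinates.
    Conversely, every lift $\bar a$ of $a$ extends to a lift $(a_ib_i : i<\omega)$ of $ab$.
  \item \label{it:ind}
    If $(a_ib_ic_i : i<\omega)$ is any lift of $abc$, then
    \[
      b \ind^\fP_a c \quad\Longleftrightarrow\quad \bar b \ind_{\bar a} \bar c .
    \]
  \end{enumerate}
\end{fct}

When $T$ is first order and the saturated models of the first order theory $T_P$ of its lovely pairs are themselves lovely, $T^\fP$ is equivalent to $T_P$ \cite{BY04}.
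For stable $T$ this happens exactly when $T$ does not have the finite cover property, and $T_P$ is then the theory of belles paires \cite{Poi83}.

We are going to extract an indiscernible sequence from a long one while keeping certain independence relations.
The next two lemmas, which are routine, make this possible.
One allows us to pass to subsequences, and the other to pass to the limit.

\begin{lem}
  \label{lem:subseq}
  Let $(u_iv_i : i<\lambda)$ be indiscernible, and let $I \subseteq \lambda$ be infinite.
  Then $u_Iv_I \ind_{u_I} u_{<\lambda}$.
\end{lem}
\begin{proof}
  By Fact~\ref{fct:simple}(\ref{it:morley}) the sequence is a Morley sequence over some set $C$.
  All the $u_i$ have the same Lascar strong type over $C$.
  Let $c$ be its canonical base, so $c \in \bdd(C)$ and $c \in \bdd(u_I)$.
  Put $J = \lambda \smallsetminus I$.

  For each $i$ we have $u_i \ind_c C$ and $u_i \ind_C u_{<i}$, whence $u_i \ind_c Cu_{<i}$.
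  By induction on finite subsets of $J$ we get $u_J \ind_c C$.
  Since the sequence is independent over $C$, we also have $u_J \ind_C u_Iv_I$.
  Thus $u_J \ind_c u_Iv_I$.
  As $c \in \bdd(u_I)$, this gives $u_J \ind_{u_I} v_I$, which is the assertion.
\end{proof}

\begin{lem}
  \label{lem:closed}
  Let $q(x,z)$ be a complete type and $y$ a tuple of variables.
  There is a partial type in $x,y,z$ which holds of $a,b,c$ if and only if $ac \vDash q$ and $a \ind_c b$.
\end{lem}
\begin{proof}
  Choose a realisation $a^*c^*$ of $q$ and a Morley sequence $\bar a^*$ over $c^*$ starting with $a^*$.
  Let $s(\bar x,z) = \tp(\bar a^*,c^*)$.
  By Fact~\ref{fct:simple}(\ref{it:kim}), our condition says that there exists $\bar x$ with $x_0 = x$ such that $s(\bar x,z)$ holds and $(x_iyz : i<\omega)$ is indiscernible.
  This is type-definable by thickness.
\end{proof}

\section{Intersections}

\begin{dfn}
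  Let $a,b,c$ be hyperimaginaries in some cat.
  We say that $b$ and $c$ are \emph{disjoint over $a$} if
  \[
    \bdd(ab) \cap \bdd(ac) = \bdd(a).
  \]
\end{dfn}

Disjointness mentions arbitrary hyperimaginaries, but it can be tested using only independence from a second copy of $abc$.
The following lemma will be applied both in $T$ and in $T^\fP$.

\begin{lem}
  \label{lem:test}
  Let $a,b,c$ be hyperimaginaries in a thick simple cat, and $e = abc$.
  \begin{enumerate}
  \item \label{it:meet}
    Suppose that $b$ and $c$ are disjoint over $a$.
    If $f \ind_{ab} e$ and $f \ind_{ac} e$, then $f \ind_a e$.
  \item \label{it:copy}
    Let $D \subseteq \bdd(ab) \cap \bdd(ac)$ be small, and let $e' \equiv_D e$ with $e' \ind_D e$.
    Then $e' \ind_{ab} e$, $e' \ind_{ac} e$ and $D \subseteq \bdd(e) \cap \bdd(e')$.
  \item \label{it:back}
    If $e' \ind_a e$, then $\bdd(e) \cap \bdd(e') \subseteq \bdd(a)$.
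  \end{enumerate}
\end{lem}
\begin{proof}
  \begin{enumerate}
  \item By Fact~\ref{fct:simple}(\ref{it:cb}), $\Cb(f/e)$ lies in $\bdd(ab) \cap \bdd(ac) = \bdd(a)$.
  \item We have $e' \ind_{Dab} e$ and $D \subseteq \bdd(ab)$, so $e' \ind_{ab} e$.
    The same goes for $ac$.
    Finally $D \subseteq \bdd(e)$, and $e' \equiv_D e$ yields $D \subseteq \bdd(e')$.
  \item Any $d$ in the intersection satisfies $d \ind_a d$. \qedhere
  \end{enumerate}
\end{proof}

If $e$ is replaced by an indiscernible sequence, the copy provided by Lemma~\ref{lem:test}(\ref{it:copy}) need not form an indiscernible sequence together with the original.
In that case the two have no joint meaning in $T^\fP$.
The main step is to remedy this.

\begin{prp}
  \label{prp:copy}
  Let $\bar e = (a_ib_ic_i : i<\omega)$ be an indiscernible sequence in $U$, and let $d \in \bdd(\bar a\bar b) \cap \bdd(\bar a\bar c)$.
  Then there is $\bar e' \equiv_d \bar e$ such that $(e_ie'_i : i<\omega)$ is indiscernible and
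  \[
    \bar e' \ind_{\bar a\bar b} \bar e, \qquad \bar e' \ind_{\bar a\bar c} \bar e .
  \]
\end{prp}
\begin{proof}
  Write $d = u/E$, and put $q(\bar x) = \tp(\bar e)$ and $r(w,\bar x) = \tp(u,\bar e)$.
  Let $\bar y$ and $\bar z$ be the sub-tuples of $\bar x$ corresponding to $\bar a\bar b$ and to $\bar a\bar c$.
  By Lemma~\ref{lem:closed}, there is a partial type $\Sigma(\bar x,\bar x')$ expressing the conjunction of
  \begin{gather}
    \label{eq:one}
    q(\bar x), \qquad \bar x \ind_{\bar y} \bar x', \qquad \bar x \ind_{\bar z} \bar x', \\
    \label{eq:two}
    \exists w\,w' \; \bigl[ E(w,w') \wedge r(w,\bar x) \wedge r(w',\bar x') \bigr].
  \end{gather}
  It is enough to realise $\Sigma$ so that $(x_ix'_i : i<\omega)$ is indiscernible.
  Indeed, after applying an automorphism we may then assume that $(w,\bar x)$ is realised by $(u,\bar e)$.
  If $(u',\bar e')$ realises $(w',\bar x')$, an automorphism sending $(u,\bar e)$ to $(u',\bar e')$ fixes $d$, because $E(u,u')$.

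  Take $\lambda$ as in Fact~\ref{fct:simple}(\ref{it:extract}) for tuples of twice the length of $e_0$, and extend $\bar e$ to an indiscernible sequence $(e_i : i<\lambda)$, where $e_i = a_ib_ic_i$.
  Let $\mathcal I$ be the set of subsets of $\lambda$ of order type $\omega$.
  For $I \in \mathcal I$ we have $e_I \vDash q$, so we may choose $u^I$ with $(u^I,e_I) \vDash r$.
  Set $d^I = u^I/E$ and $D = \{d^I : I \in \mathcal I\}$.
  Since $d^I \in \bdd(a_Ib_I) \cap \bdd(a_Ic_I)$, we have
  \[
    D \subseteq \bdd(a_{<\lambda}b_{<\lambda}) \cap \bdd(a_{<\lambda}c_{<\lambda}).
  \]
  By extension, there is an automorphism $\tau$ fixing $D$ pointwise such that, writing $e^*_i = \tau(e_i)$, we have $e^*_{<\lambda} \ind_D e_{<\lambda}$.

  We claim that $(e_I,e^*_I) \vDash \Sigma$ for every $I \in \mathcal I$.
  Lemma~\ref{lem:test}(\ref{it:copy}) and Lemma~\ref{lem:subseq} give, respectively,
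  \[
    e_I \ind_{a_{<\lambda}b_{<\lambda}} e^*_I
    \qquad\text{and}\qquad
    e_I \ind_{a_Ib_I} a_{<\lambda}b_{<\lambda} .
  \]
  By transitivity, $e_I \ind_{a_Ib_I} e^*_I$.
  In the same way $e_I \ind_{a_Ic_I} e^*_I$, so \eqref{eq:one} holds.
  As for \eqref{eq:two}, it is witnessed by $u^I$ and $\tau(u^I)$, which are $E$-equivalent since $\tau$ fixes $d^I$.

  Now apply Fact~\ref{fct:simple}(\ref{it:extract}) to $(e_ie^*_i : i<\lambda)$.
  Each formula of $\Sigma$ involves only finitely many terms of the sequence, and each finite subset of $\lambda$ is an initial segment of some $I \in \mathcal I$.
  By the claim, the extracted indiscernible sequence realises $\Sigma$.
\end{proof}

\begin{thm}
  \label{thm:inter}
  For tuples $a,b,c$ in $U^\fP$, the following are equivalent:
  \begin{enumerate}
  \item $b$ and $c$ are disjoint over $a$ in $T^\fP$.
  \item For every lift $(a_ib_ic_i : i<\omega)$ of $abc$, the tuples $\bar b$ and $\bar c$ are disjoint over $\bar a$ in $T$.
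  \item The same holds for some lift of $abc$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Write $e = abc$ and $e_i = a_ib_ic_i$.

  (i) $\Longrightarrow$ (ii).
  Let $d \in \bdd(\bar a\bar b) \cap \bdd(\bar a\bar c)$, and take $\bar e'$ as in Proposition~\ref{prp:copy}.
  By Fact~\ref{fct:mcl}(\ref{it:onto}), the sequence $(e_ie'_i : i<\omega)$ is a lift of some tuple $ff'$ in $U^\fP$.
  Then $\bar e$ is a lift of both $e$ and $f$, so $e \equiv^\fP f$, and we may assume that $f = e$.
  Fact~\ref{fct:mcl}(\ref{it:ind}) turns the two independences of Proposition~\ref{prp:copy} into
  \[
    f' \ind^\fP_{ab} e, \qquad f' \ind^\fP_{ac} e .
  \]
  By (i) and Lemma~\ref{lem:test}(\ref{it:meet}), applied in $T^\fP$, we obtain $f' \ind^\fP_a e$.
  Going back through Fact~\ref{fct:mcl}(\ref{it:ind}), this means that $\bar e' \ind_{\bar a} \bar e$.
  But $d \in \bdd(\bar e)$ and $\bar e' \equiv_d \bar e$, so $d \in \bdd(\bar e')$ as well.
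  Hence $d \in \bdd(\bar a)$ by Lemma~\ref{lem:test}(\ref{it:back}).

  (ii) $\Longrightarrow$ (iii).
  Every tuple has a lift.

  (iii) $\Longrightarrow$ (i).
  Let $\bar e$ be the given lift, and let $d \in \bdd^\fP(ab) \cap \bdd^\fP(ac)$.
  Choose $e' \equiv^\fP_d e$ with $e' \ind^\fP_d e$.
  By Lemma~\ref{lem:test}(\ref{it:copy}), $e'$ is independent from $e$ both over $ab$ and over $ac$, and $d \in \bdd^\fP(e) \cap \bdd^\fP(e')$.
  Extend $\bar e$ to a lift $(e_ie'_i : i<\omega)$ of $ee'$.
  Then $\bar e'$ is independent from $\bar e$ both over $\bar a\bar b$ and over $\bar a\bar c$.
  By Lemma~\ref{lem:test}(\ref{it:meet}), applied this time in $T$, we have $\bar e' \ind_{\bar a} \bar e$.
  Therefore $e' \ind^\fP_a e$, and $d \in \bdd^\fP(a)$.
\end{proof}

\begin{exm}
  \label{exm:coset}
  One term of the lift would not suffice.
  Let $T$ be stable and first order, with an infinite group $G$ definable without parameters.
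  Take $a \in G$ generic over $P$ and $g \in G(P)$ generic, and let $b = ag$.
  In $T$ the elements $a$ and $b$ are independent, and so disjoint.
  In the pair they are not disjoint, since both define the coset $aG(P)$.
  A lift of $(a,b)$ has the form $((a_i,a_ig) : i<\omega)$, and the coset shows up in it as the element $a_0a_1^{-1} = b_0b_1^{-1}$.
\end{exm}

\section{Ampleness in $T^\fP$}

We use the definition of \cite{Pil00,Eva03}, with bounded closure in the simple case as in \cite{PW13}.
The tuples involved may be infinite; see Remark~\ref{rmk:finite} for finite ones.

\begin{dfn}
  \label{dfn:ample}
  Let $n \geq 1$.
  Hyperimaginaries $a^0,\ldots,a^n$ form an \emph{$n$-ample configuration over $c$} if:
  \begin{itemize}
  \item[(A1)] for $j<n$, the elements $a^j$ and $a^{j+1}$ are disjoint over $ca^{<j}$;
  \item[(A2)] for $0<j<n$, we have $a^{j+1} \ind_{ca^j} a^{<j}$;
  \item[(A3)] $a^n$ is not independent from $a^0$ over $c$.
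  \end{itemize}
  A thick simple cat is \emph{$n$-ample} if it has such a configuration.
\end{dfn}

Only real tuples have lifts, so we first check that real configurations are enough.
For stable theories this is well known (compare \cite{Pil95,CMP19}), and the argument carries over.

\begin{lem}
  \label{lem:enlarge}
  In a thick simple cat, let $b$ and $c$ be disjoint over $a$.
  \begin{enumerate}
  \item \label{it:side} If $x \ind_{ab} c$, then $bx$ and $c$ are disjoint over $a$.
  \item \label{it:base} If $x \ind_a bc$, then $b$ and $c$ are disjoint over $ax$.
  \end{enumerate}
\end{lem}
\begin{proof}
  \begin{enumerate}
  \item If $d \in \bdd(abx) \cap \bdd(ac)$, then $d \ind_{ab} d$.
    So $d$ lies in $\bdd(ab) \cap \bdd(ac) = \bdd(a)$.
  \item Let $d \in \bdd(abx) \cap \bdd(acx)$ and $e = abc$.
    Then $xd \ind_{ab} e$ and $xd \ind_{ac} e$, so $xd \ind_a e$ by Lemma~\ref{lem:test}(\ref{it:meet}).
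    Hence $d \ind_{ax} e$.
    As $d \in \bdd(ex)$, it follows that $d \in \bdd(ax)$. \qedhere
  \end{enumerate}
\end{proof}

\begin{lem}
  \label{lem:real}
  An $n$-ample thick simple cat has an $n$-ample configuration in which $c,a^0,\ldots,a^n$ are real tuples.
\end{lem}
\begin{proof}
  Start with any configuration and write $e = ca^0\ldots a^n$.
  We replace its members by real tuples, one at a time.

  Fix $k \leq n$.
  By extension, there is a real tuple $x$ with $a^k \in \dcl(x)$ and $x \ind_{a^k} e$.
  We show that $a^k$ may be replaced by $a^kx$, which is interdefinable with $x$.
  Condition (A3) is preserved by monotonicity, and the conditions of index $j$ with $j+1<k$ do not change.
  Condition (A1) follows from Lemma~\ref{lem:enlarge}(\ref{it:base}) if $k<j$, and from Lemma~\ref{lem:enlarge}(\ref{it:side}) if $k \in \{j,j+1\}$.
  Consider now (A2).
  If $k<j$, then $a^{j+1} \ind_{ca^{\leq j}} x$, so $a^{j+1} \ind_{ca^j} a^{<j}x$.
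  If $k \in \{j,j+1\}$, then $x \ind_{ca^ja^{j+1}} a^{<j}$, so
  \begin{equation}
    \label{eq:three}
    a^{j+1}x \ind_{ca^j} a^{<j} .
  \end{equation}
  This is the required condition for $k=j+1$, and implies it for $k=j$.

  For the base, take a real $x$ with $c \in \dcl(x)$ and $x \ind_c e$.
  Then (A1) holds over $cx$ by Lemma~\ref{lem:enlarge}(\ref{it:base}).
  We obtain \eqref{eq:three} as before, and it implies (A2) over $cx$.
  Finally, $a^n \ind_{cx} a^0$ together with $a^n \ind_c x$ would give $a^n \ind_c a^0$, so (A3) holds over $cx$.
\end{proof}

\begin{thm}
  \label{thm:ample}
  Let $T$ be a complete thick simple cat and $n \geq 1$.
  \begin{enumerate}
  \item Let $c,a^0,\ldots,a^n$ be tuples in $U^\fP$, and let $(c_ia^0_i\ldots a^n_i : i<\omega)$ be a lift of $ca^0\ldots a^n$.
    Then $a^0,\ldots,a^n$ is an $n$-ample configuration over $c$ in $T^\fP$ if and only if $\bar a^0,\ldots,\bar a^n$ is an $n$-ample configuration over $\bar c$ in $T$.
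  \item $T^\fP$ is $n$-ample if and only if $T$ is.
  \end{enumerate}
\end{thm}
\begin{proof}
  \begin{enumerate}
  \item The given lift restricts to a lift of each sub-tuple.
    So (A1) passes in both directions by Theorem~\ref{thm:inter}, and so do (A2) and (A3) by Fact~\ref{fct:mcl}(\ref{it:ind}).
  \item If $T^\fP$ is $n$-ample, it has a real configuration by Lemma~\ref{lem:real}, and any lift of it shows that $T$ is $n$-ample.
    Conversely, let $e = ca^0\ldots a^n$ be a real $n$-ample configuration in $T$.
    The constant sequence with value $e$ is indiscernible, so it is a lift of some tuple in $U^\fP$.
    Repeating coordinates does not affect (A1)--(A3), so this tuple is an $n$-ample configuration by (i). \qedhere
  \end{enumerate}
\end{proof}

In particular, triviality can be dropped from Fact~\ref{fct:known}(ii):

\begin{cor}
  Let $T$ be a complete stable first order theory without the finite cover property, and let $T_P$ be the theory of its belles paires.
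  For every $n \geq 1$, the theory $T_P$ is $n$-ample if and only if $T$ is.
  In particular, $T_P$ is CM-trivial if and only if $T$ is.
\end{cor}

For instance, the belles paires of Hrushovski's strongly minimal set \cite{Hru93} and those of Baudisch's group \cite{Bau96} are CM-trivial.
Neither theory is one-based or trivial, and the pairs of the second have new imaginaries.
Also, since $T^\fP$ is again a thick simple cat, Theorem~\ref{thm:ample} can be iterated: taking pairs any finite number of times never leads higher in the hierarchy.

\begin{rmk}
  \label{rmk:finite}
  In a supersimple theory the tuples $a^j$ can be taken finite.
  Given a real configuration, (A2) implies $a^{>j} \ind_{ca^j} a^{<j}$ for all $j<n$.
  Choose a finite $b^n \subseteq a^n$ which is not independent from $a^0$ over $c$.
  Then, for $j = n-1,\ldots,0$, use supersimplicity to choose a finite $b^j \subseteq a^j$ with $b^{>j} \ind_{cb^j} a^{\leq j}$.
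  Conditions (A2) and (A3) for the $b^j$ follow at once, as does (A1) for $j=0$.
  For $j>0$, an element $d$ of the intersection in (A1) lies in $\bdd(ca^{<j})$ and satisfies $d \ind_{cb^{<j}} a^{<j}$, so $d \in \bdd(cb^{<j})$.
  As $T^\fP$ is supersimple when $T$ is \cite{BY04}, Theorem~\ref{thm:ample}(ii) then also holds with finite tuples in the definition.
\end{rmk}

\section{The stable case}

\begin{conv}
  In this section $T$ is a complete stable first order theory without the finite cover property.
  We identify $T^\fP$ with the stable first order theory $T_P$, and $U^\fP$ with a big saturated model of it.
\end{conv}

Since $P$ is a model, $\tp(a/P)$ is stationary, and all the lifts of $a$ have the same type.
For a formula $\varphi(x_0,\ldots,x_{k-1})$ of $T$, where each $x_i$ has the length of $x$, let $R_\varphi(x)$ hold of $a$ when $\varphi(a_0,\ldots,a_{k-1})$ holds of a lift of $a$.
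These are the basic predicates of $T^\fP$ in \cite{BY04}, so they define closed sets of types.
The next lemma is essentially contained in that paper.

\begin{lem}
  \label{lem:formulas}
  The map $\varphi \mapsto R_\varphi$ commutes with Boolean operations.
  Each $R_\varphi$ is definable in $T_P$, and every formula of $T_P$ is equivalent to some $R_\varphi$.
\end{lem}
\begin{proof}
  The first assertion holds because the type of a lift is unique.
  Thus the sets $R_\varphi$ form a Boolean algebra of clopen subsets of the type space.
  This algebra separates points by Fact~\ref{fct:mcl}(\ref{it:type}), so it contains all clopen sets by compactness.
\end{proof}

\subsection{Equationality}

\begin{dfn}[\cite{PS84}]
  A formula $\varphi(x;y)$ is an \emph{equation} if the finite intersections of its instances satisfy the descending chain condition.
  Equivalently, there are no $(a^s,b^s : s<\omega)$ such that $\varphi(a^s;b^t)$ holds for all $t<s$, while $\varphi(a^s;b^s)$ fails for all $s$.
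  A theory is \emph{equational} if every formula, for every partition of its variables, is equivalent to a Boolean combination of equations.
\end{dfn}

\begin{lem}
  \label{lem:equation}
  If $\varphi(x_{<k};y_{<k})$ is an equation in $T$, then $R_\varphi(x;y)$ is an equation in $T_P$.
\end{lem}
\begin{proof}
  Suppose that $(a^s,b^s : s<\omega)$ witnesses that $R_\varphi$ is not an equation.
  Regard this whole sequence as one infinite tuple and take a lift of it, with $i$th term $(a^s_i,b^s_i : s<\omega)$.
  By Fact~\ref{fct:mcl}(\ref{it:sub}), for all $s$ and $t$ the sequence $(a^s_ib^t_i : i<\omega)$ is a lift of $a^sb^t$.
  Hence $\varphi(a^s_{<k};b^t_{<k})$ holds for $t<s$ and fails for $t=s$, and $\varphi$ is not an equation.
\end{proof}

\begin{thm}
  \label{thm:eq}
  $T_P$ is equational if and only if $T$ is.
\end{thm}
\begin{proof}
  Assume that $T$ is equational.
  By Lemma~\ref{lem:formulas}, a formula of $T_P$ in variables $x;y$ is equivalent to $R_\varphi$ for some $\varphi(x_{<k};y_{<k})$.
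  Write $\varphi$ as a Boolean combination of equations $\varphi_j(x_{<k};y_{<k})$.
  Then $R_\varphi$ is the same combination of the $R_{\varphi_j}$, which are equations by Lemma~\ref{lem:equation}.

  Conversely, assume that $T_P$ is equational.
  A formula $\varphi(x;y)$ of $T$ is equivalent in $T_P$ to a Boolean combination of equations, say $R_{\psi_j}(x;y)$.
  The lifts of a tuple from $P$ are constant sequences, so on $P$ the formula $R_{\psi_j}$ agrees with $\psi_j(x,\ldots,x;y,\ldots,y)$.
  Since $P$ is a sufficiently saturated model of $T$, these last formulas are equations in $T$, and $\varphi$ is a Boolean combination of them.
\end{proof}

For algebraically closed fields, Theorem~\ref{thm:eq} derives the result of \cite{Gun17,MZ20} from quantifier elimination and Hilbert's basis theorem.
It applies equally to belles paires of differentially closed fields of characteristic zero, and to belles paires of separably closed fields, whose base theories are equational (see \cite{MZ20}).

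\subsection{Imaginaries}

Let $E(x_{<k};y_{<k})$ be an equivalence relation definable in $T$ without parameters.
Then $R_E(x;y)$ is a definable equivalence relation in $T_P$, as one sees by lifting three tuples at once.
We denote its quotient by $S_E$.

For $k=1$ these are the sorts of $T^\eq$.
In the setting of Example~\ref{exm:coset}, the relation $x_0x_1^{-1} = y_0y_1^{-1}$ gives the sort of cosets $aG(P)$.

\begin{prp}
  \label{prp:cb}
  Let $M$ be a small elementary substructure of $U^\fP$, and let $a$ be a finite tuple.
  The canonical base of $\tp^\fP(a/M)$ is interdefinable with a set of elements of the sorts $S_E$.
\end{prp}
\begin{proof}
  Let $m$ enumerate $M$, and let $p$ be the global non-forking extension of $\tp^\fP(a/M)$.
  Take a lift $(a_im_i : i<\omega)$ of $am$, and put $r(\bar x,\bar y) = \tp(\bar a,\bar m)$.

  First, $r(\bar x,\bar m)$ is finitely satisfiable in $\bar m$.
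  Indeed, if $\varphi(a_{<k},m_{<k})$ holds, then so does $R_\varphi(a,m)$.
  Hence $R_\varphi(b,m)$ holds for some tuple $b$ of coordinates of $m$, and the corresponding coordinates of $m_0,\ldots,m_{k-1}$ satisfy $\varphi(x_{<k},m_{<k})$.
  So $r(\bar x,\bar m)$ has a global extension invariant over $\bar m$.
  By stability it is stationary, and its canonical base in $T$ is contained in $\dcl^\eq(\bar m)$.

  Enumerate this canonical base as $(f_j(m^j_{<k_j}) : j \in J)$, where $m^j$ is a finite sub-tuple of $m$ and $f_j$ is a total function definable in $T^\eq$ without parameters.
  These data depend only on $r$.
  Let $E_j$ be the relation of having the same image under $f_j$, and let $s_j \in S_{E_j}$ be the class of $m^j$.
  We show that an automorphism $\tau$ of $U^\fP$ fixes $p$ if and only if it fixes every $s_j$.

  Put $m' = \tau(m)$.
  We may assume that $a$ realises the restriction of $p$ to $mm'$.
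  Choose the lift so that it extends to a lift $(a_im_im'_i : i<\omega)$ of $amm'$.
  Then $\bar m' \equiv \bar m$ and $\bar a \ind_{\bar m} \bar m'$.
  Let $q$ and $q'$ be the global non-forking extensions in $T$ of $r(\bar x,\bar m)$ and $r(\bar x,\bar m')$, so that $\bar a$ realises the restriction of $q$ to $\bar m\bar m'$.
  We have:
  \begin{align*}
    \tau(s_j) = s_j \text{ for all } j
    & \iff f_j(m^j_{<k_j}) = f_j(m'^{\,j}_{<k_j}) \text{ for all } j \\
    & \iff q = q' \\
    & \iff \bar a\bar m' \vDash r \text{ and } \bar a \ind_{\bar m'} \bar m \\
    & \iff am' \equiv^\fP am \text{ and } a \ind^\fP_{m'} m \\
    & \iff \tau(p) = p .
  \end{align*}
  The first equivalence is the definition of $R_{E_j}$.
  The second holds because an automorphism of $U$ sending $\bar m$ to $\bar m'$ sends $q$ to $q'$, and fixes $q$ exactly when it fixes its canonical base.
  The third and fifth follow from stationarity, and the fourth from Fact~\ref{fct:mcl}.
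\end{proof}

\begin{thm}
  \label{thm:wei}
  $T_P$ weakly eliminates imaginaries in the sorts $S_E$.
  That is, for every imaginary $e$ of $T_P$ there is a finite tuple $s$ from these sorts such that, in $(T_P)^\eq$, we have $e \in \dcl(s)$ and $s \in \acl(e)$.
\end{thm}
\begin{proof}
  We work in $(T_P)^\eq$.
  Write $e = h(a)$, with $a$ a finite real tuple and $h$ definable without parameters.
  Choose a small model $M$ with $e \in \dcl(M)$ and $a \ind^\fP_e M$, and let $C$ be the canonical base of $\tp^\fP(a/M)$.
  Then $C \subseteq \acl(e)$.
  The global non-forking extension of this type contains the formula $h(x) = e$, so $e \in \dcl(C)$.
  By Proposition~\ref{prp:cb} we may replace $C$ with a set of elements of the sorts $S_E$, and $e$ is definable over finitely many of them.
\end{proof}

Martin-Pizarro and Ziegler \cite{MZ23} have shown that pairs of algebraically closed fields are even \emph{Noetherian}: the equations can be chosen so that the instances of all of them together satisfy the descending chain condition.
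Lemma~\ref{lem:equation} handles one formula at a time, and so only a bounded number of terms of a lift.
It does not give this stronger property.

\begin{qst}
  If $T$ is Noetherian, must $T_P$ be Noetherian?
\end{qst}

\end{document}
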